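\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bu}{\bullet}

\title{A short proof that generic tensor products are not maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tyomkyn disproved Mason's conjecture by showing that, for $s=7,11,15,\dots$ and $a,b\ge2$, the generic tensor product $U_{s,s+a}\otimes U_{s,s+b}$ has a circuit-hyperplane whose relaxation is again a tensor product. We give a short, direct proof, which works for every odd $s\ge7$. It rests on one telescoping identity and one explicit rational matrix.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{tensor product} of two loopless matroids is a matroid on the Cartesian product of their ground sets with the following properties. Each row and column is a natural copy of the corresponding factor, each product of two flats is a flat, and each rectangle $S_1\times S_2$ has rank $\rk(S_1)\rk(S_2)$. For distinct matroids on the same ground set, we write $T_0\prec T$, and call $T$ \emph{strictly freer}, if every independent set of $T_0$ is independent in $T$.

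Take $s+a$ vectors $u_x$ and $s+b$ vectors $v_y$ of length $s$, whose coordinates are independent indeterminates over $\QQ$. The \emph{generic tensor product} $U_{s,s+a}\otimes U_{s,s+b}$ is the matroid represented by the tensors $u_x\otimes v_y$. It is a tensor product of the uniform matroids $U_{s,s+a}$ and $U_{s,s+b}$, and its rank is $s^2$.

\begin{theorem}
Let $s\ge7$ be odd and let $a,b\ge2$. There is a tensor product $T$ of $U_{s,s+a}$ and $U_{s,s+b}$ with
\[
U_{s,s+a}\otimes U_{s,s+b}\prec T .
\]
It is obtained by relaxing one circuit-hyperplane of the generic tensor product.
\end{theorem}

\subsection*{Previous results}
Mason~\cite{Mason} asked whether two matroids have a freest product, and Las Vergnas~\cite{LV} showed that in general they do not. The assertion that the generic tensor product of two uniform matroids is their freest tensor product became known as Mason's conjecture~\cite{BCDZ,CJJT}. Tyomkyn confirmed it among representable matroids~\cite{T1}. He then disproved it by proving the theorem above for $s=4k-1$, $k\ge2$~\cite[Theorem~1.2]{T2}. To our knowledge, his is the only previous proof.

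That proof passes to birigidity matroids through the duality theorems of~\cite{BDGGL,CJJT}. It solves the stress equations of a graph $G_k$ and constructs a motion from a cyclic recurrence in $4k$ indeterminates. It then checks, for each type of missing edge, that a resulting polynomial is nonzero. A coning lemma gives general $a$ and $b$.

\subsection*{What is new}
We use a different family of patterns and work directly with the tensors. The dependence comes from a telescoping identity (Lemma~\ref{lem:form}). Its minimality is checked at one rational point, where the zero pattern can be read from a four-entry table (Lemma~\ref{lem:indep}). No duality theorem, coning lemma or computation with multivariate polynomials is needed. The cases $s=9,13,17,\dots$ of the theorem are new.

From~\cite{T2} we keep three ideas: relaxing a circuit-hyperplane, building the pattern from $2\times3$ blocks, and swapping the two rows or columns of a block. Our smallest pattern is the graph $G_2$ of that paper. In the larger ones, our blocks form two paths, whereas those of $G_k$ form two stars. We use no result of~\cite{T2}, and we do not treat its separate theorem on hyperconnectivity.

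The only matroid fact we quote is \emph{relaxation}~\cite[Section~1.5]{Oxley}: if $H$ is both a circuit and a hyperplane of a matroid, then adjoining $H$ to the set of bases gives the set of bases of a matroid.

\section{The pattern}

Write $s=2(p+q)-1$ with $p,q\ge2$. Choose a set $X$ of $s+2$ rows and a set $Y$ of $s+2$ columns. The other rows and columns play no role until Section~\ref{sec:end}. Partition
\begin{align*}
X&=A\sqcup P_1\sqcup\dots\sqcup P_q, & A&=\{x_0,m_1,x_1,\dots,m_p,x_p\}, & |P_j|&=2,\\
Y&=B\sqcup Q_1\sqcup\dots\sqcup Q_p, & B&=\{y_0,n_1,y_1,\dots,n_q,y_q\}, & |Q_i|&=2.
\end{align*}
We view $A$ and $B$ as chains of triples, and name their triples, ends and midpoints:
\begin{align*}
A_i&=\{x_{i-1},m_i,x_i\}\quad(1\le i\le p), & E&=\{x_0,x_p\}, & M&=\{m_1,\dots,m_p\},\\
B_j&=\{y_{j-1},n_j,y_j\}\quad(1\le j\le q), & F&=\{y_0,y_q\}, & N&=\{n_1,\dots,n_q\}.
\end{align*}
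Define
\begin{equation}\label{eq:G}
G=(M\times F)\sqcup(E\times N)\sqcup\bigsqcup_{i=1}^p(A_i\times Q_i)\sqcup\bigsqcup_{j=1}^q(P_j\times B_j),
\qquad H=(X\times Y)\setminus G .
\end{equation}
Then $|G|=8(p+q)=4s+4$, so $|H|=s^2$. We will show that $H$ is a circuit-hyperplane. For $p=q=2$, the cells of $G$ are the bullets below.
\[
\begin{array}{c|ccccc|cc|cc}
 &y_0&n_1&y_1&n_2&y_2&\multicolumn{2}{c|}{Q_1}&\multicolumn{2}{c}{Q_2}\\ \hline
x_0&   &\bu&   &\bu&   &\bu&\bu&   &   \\
m_1&\bu&   &   &   &\bu&\bu&\bu&   &   \\
x_1&   &   &   &   &   &\bu&\bu&\bu&\bu\\
m_2&\bu&   &   &   &\bu&   &   &\bu&\bu\\
x_2&   &\bu&   &\bu&   &   &   &\bu&\bu\\ \hline
P_1&\bu&\bu&\bu&   &   &   &   &   &   \\
   &\bu&\bu&\bu&   &   &   &   &   &   \\ \hline
P_2&   &   &\bu&\bu&\bu&   &   &   &   \\
   &   &   &\bu&\bu&\bu&   &   &   &
\end{array}
\]
(For $p=q=1$, formula~\eqref{eq:G} would give the $5\times5$ erasure pattern of~\cite{HPYW}.)

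\section{A bilinear form vanishing on $H$}

Let $K$ be the field generated over $\QQ$ by the coordinates of the $u_x$ and $v_y$ with $x\in X$ and $y\in Y$.

\begin{lemma}\label{lem:form}
There is a bilinear form $W$ over $K$ such that $W(u_x,v_y)=0$ for all $(x,y)\in H$. Moreover, $W(u_x,v_y)\ne0$ throughout $M\times F$ and $E\times N$, throughout at least one column of each block $A_i\times Q_i$, and throughout at least one row of each block $P_j\times B_j$.
\end{lemma}

\begin{proof}
Identify a linear form $\varphi$ on $K^s$ with the function $x\mapsto\varphi(u_x)$ on $X$. Any $s$ of the $s+2$ vectors $u_x$ form a basis. Hence the values of a linear form on any $s$ rows can be prescribed freely, and a nonzero linear form has at least three nonzero values.

In particular, there is a linear form $\lambda_i$ with support exactly $A_i$. Rescale $\lambda_2,\dots,\lambda_p$ in turn so that $\lambda_i$ and $\lambda_{i+1}$ cancel at $x_i$. Then
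\[
\lambda_1+\dots+\lambda_p=\lambda_E+\lambda_M,
\]
where $\lambda_E$ and $\lambda_M$ are functions on $X$ with supports exactly $E$ and $M$. For each $j$, prescribing the values of $\lambda_E$ on the $s$ rows outside $P_j$ gives a linear form $\lambda_E+\pi_j$, where the function $\pi_j$ vanishes outside $P_j$. Since $|E|=2$, we have $\pi_j\ne0$.

In the same way, on $Y$ we obtain linear forms $\mu_j$ with supports $B_j$ and sum $\mu_F+\mu_N$, and linear forms $\mu_F+\rho_i$, where $\rho_i\ne0$ vanishes outside $Q_i$. Define the bilinear form
\[
W=\sum_{i=1}^p\lambda_i\otimes(\mu_F+\rho_i)-\sum_{j=1}^q(\lambda_E+\pi_j)\otimes\mu_j .
\]
When we expand it as a function on $X\times Y$, the two terms $\lambda_E\otimes\mu_F$ cancel, leaving
\[
W=\lambda_M\otimes\mu_F-\lambda_E\otimes\mu_N+\sum_{i=1}^p\lambda_i\otimes\rho_i-\sum_{j=1}^q\pi_j\otimes\mu_j .
\]
These terms are supported in the respective disjoint blocks of~\eqref{eq:G}, and all the assertions follow.
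\end{proof}

\section{Proper subsets of $H$ are independent}

\begin{lemma}\label{lem:indep}
Every proper subset of $H$ is independent in the generic tensor product.
\end{lemma}

\begin{proof}
A minor that is nonzero after substituting numbers for the indeterminates is itself nonzero. It therefore suffices to find rational vectors $\bar u_x,\bar v_y\in\QQ^s$ for which $H$ is a circuit.

\smallskip
\emph{The vectors.}
Identify the rows in $X$ with integers by setting
\[
m_i=i^2,\qquad x_0=2,\qquad x_i=-i(i+1)\ \ (0<i<p),\qquad x_p=p(p+1),
\]
and giving the rows outside $A$ any distinct values greater than $p(p+1)$. All these integers are distinct, since $p\ge2$. Do the same for $Y$, with $q$ in place of $p$.

Let $L_X\subset\QQ^X$ and $L_Y\subset\QQ^Y$ be the two-dimensional spaces of affine functions. Let $\bar u_x$ and $\bar v_y$ be the images of the standard basis vectors in $\QQ^X/L_X\cong\QQ^s$ and $\QQ^Y/L_Y\cong\QQ^s$. Call $f\colon X\times Y\to\QQ$ a \emph{relation} if $\sum f(x,y)\,\bar u_x\otimes\bar v_y=0$. The tensor product of the two quotient maps has kernel $\QQ^X\otimes L_Y+L_X\otimes\QQ^Y$. So the relations are exactly the functions
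\begin{equation}\label{eq:rel}
f(x,y)=r_x(y)+c_y(x),\qquad\text{with every $r_x$ and every $c_y$ affine.}
\end{equation}
We must find a relation with support exactly $H$, and show that every relation vanishing on $G$ is a multiple of it.

\smallskip
\emph{Existence.}
Put $\ell_i(t)=t/i-i$. For $i\ne k$, the functions $\ell_i$ and $\ell_k$ agree precisely at $t=-ik$. The negative elements of $A_i$ are $x_{i-1}=-i(i-1)$ if $i>1$, and $x_i=-i(i+1)$ if $i<p$. Hence, for $x\in A_i$, we have $\ell_i(x)=\ell_k(x)$ if and only if $x\in A_k$. We may therefore define $g\colon A\to\QQ$ by $g=\ell_i$ on $A_i$, and then
\begin{equation}\label{eq:g}
g(x)=\ell_i(x)\iff x\in A_i\qquad(x\in A,\ 1\le i\le p).
\end{equation}
Note that $g=1$ on $E$, $g=0$ on $M$, and $g<0$ on the rest of $A$. Define $h\colon B\to\QQ$ likewise, by $h=\ell_j$ on $B_j$. In~\eqref{eq:rel}, take
\[
r_x(t)=\begin{cases}g(x),&x\in A,\\ 1-\ell_j(t),&x\in P_j,\end{cases}
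\qquad
c_y(t)=\begin{cases}h(y)-1,&y\in B,\\ -\ell_i(t),&y\in Q_i.\end{cases}
\]
This gives the relation
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
f(x,y)&y\in B&y\in Q_i\\ \hline
x\in A&\ g(x)+h(y)-1\ &g(x)-\ell_i(x)\\
x\in P_j&h(y)-\ell_j(y)&\ 1-\ell_i(x)-\ell_j(y)\
\end{array}
\]
The upper left entry vanishes exactly when $\{g(x),h(y)\}=\{0,1\}$, that is, on $M\times F$ and $E\times N$. By~\eqref{eq:g} and its analogue for $h$, the off-diagonal entries vanish exactly on $A_i\times Q_i$ and $P_j\times B_j$. The lower right entry is negative, because $x>p(p+1)$ and $y>q(q+1)$ give $\ell_i(x)>1$ and $\ell_j(y)>1$. Thus $f$ has support exactly $H$.

\smallskip
\emph{Uniqueness.}
We use the familiar $K_{3,3}$ rule of bipartite rigidity (cf.~\cite{KNN}):
\begin{quote}
A relation that vanishes on eight cells of a $3\times3$ subgrid vanishes on the ninth.
\end{quote}
Indeed, at distinct points $t_1,t_2,t_3$, the nonzero weights $t_2-t_3$, $t_3-t_1$, $t_1-t_2$ annihilate all affine functions. With such weights $\alpha_x$ on the three rows and $\beta_y$ on the three columns, \eqref{eq:rel} gives $\sum\alpha_x\beta_y\,e(x,y)=0$ for every relation $e$.

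Now let $e$ be a relation vanishing on $G$. After subtracting a multiple of $f$, we may assume that $e(x_0,y_0)=0$. We show that $e=0$.

For $y\in F$, the rule on $A_i\times(Q_i\cup\{y\})$ carries a zero from $(x_{i-1},y)$ to $(x_i,y)$. For $x\in E$, the rule on $(P_j\cup\{x\})\times B_j$ carries a zero from $(x,y_{j-1})$ to $(x,y_j)$. Starting from the corner $(x_0,y_0)$, zeros thus spread along all four sides of $A\times B$. That is, $e=0$ on $A\times F$ and on $E\times B$.

Every column $y\notin F$ now has at least two zeros in the rows $A$: in $E$ if $y\in B$, and in $A_i$ if $y\in Q_i$. The rule, applied in the columns $F\cup\{y\}$, gives $e=0$ on $A\times Y$. Each remaining row $x\in P_j$ has zeros in the columns $B_j$. The rule, applied in the rows $E\cup\{x\}$, gives $e=0$ on that row too.
\end{proof}

\section{Proof of the theorem}\label{sec:end}

Let $T_0=U_{s,s+a}\otimes U_{s,s+b}$, and regard the form $W$ of Lemma~\ref{lem:form} as a nonzero linear functional on the $s^2$-dimensional space of tensors.

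\smallskip
\emph{$H$ is a circuit.}
The $s^2$ tensors indexed by $H$ lie in $\ker W$, so they are dependent. By Lemma~\ref{lem:indep}, $H$ is a circuit. It has rank $s^2-1$, so its tensors span $\ker W$. Therefore the closure of $H$ is
\[
Z=\{(x,y):W(u_x,v_y)=0\}.
\]

\smallskip
\emph{$H$ is a hyperplane.}
We show that $Z=H$. Swapping the two rows of a pair $P_j$, or the two columns of a pair $Q_i$, only permutes the indeterminates, so it is an automorphism of $T_0$. It preserves $H$, and hence preserves $Z$. By Lemma~\ref{lem:form}, $Z$ misses one row of $P_j\times B_j$, so it misses both. Likewise it misses both columns of $A_i\times Q_i$. It also misses $M\times F$ and $E\times N$. Thus $Z\cap(X\times Y)=H$.

Every row and column of $X\times Y$ meets $G$. So $W(u_x,\cdot)$ for $x\in X$ and $W(\cdot,v_y)$ for $y\in Y$ are nonzero forms over $K$, as is $W$ itself. If $x\notin X$ or $y\notin Y$, then $W(u_x,v_y)$ is one of these forms evaluated at indeterminates that are independent over $K$, so it is nonzero. Hence $Z=H$.

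\smallskip
\emph{The relaxation is a tensor product.}
Let $T$ be obtained from $T_0$ by relaxing $H$, so that $T_0\prec T$. In $T_0$, the proper subsets of $H$ are already independent and its proper supersets are already spanning. So $H$ is the only set whose rank changes, and that rank increases. In particular, every flat of $T_0$ other than $H$ is a flat of $T$.

The set $H$ is not a rectangle, since it contains $(x_0,y_0)$ and $(m_1,n_1)$ but not $(x_0,n_1)$. Hence every rectangle, including every subset of a row or column, keeps its rank, and every product of flats remains a flat. Thus $T$ is a tensor product of $U_{s,s+a}$ and $U_{s,s+b}$. \qed

\begin{thebibliography}{99}

\bibitem{BCDZ}
J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang,
\emph{From random to explicit via subspace designs with applications to local properties and matroids},
arXiv:2510.13777.

\bibitem{BDGGL}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi and M.~Larson,
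\emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes},
Combinatorica \textbf{46} (2026); arXiv:2405.00778.

\bibitem{CJJT}
J.~Cruickshank, B.~Jackson, T.~Jord\'an and S.~Tanigawa,
\emph{Rigidity of graphs and frameworks: a matroid theoretic approach},
arXiv:2508.11636.

\bibitem{HPYW}
L.~Holzbaur, S.~Puchinger, E.~Yaakobi and A.~Wachter-Zeh,
\emph{Correctable erasure patterns in product topologies},
Proc. IEEE International Symposium on Information Theory, 2021.

\bibitem{KNN}
G.~Kalai, E.~Nevo and I.~Novik,
\emph{Bipartite rigidity},
Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem{LV}
M.~Las Vergnas,
\emph{On products of matroids},
Discrete Math. \textbf{36} (1981), 49--55.

\bibitem{Mason}
J.~H.~Mason,
\emph{Glueing matroids together: a study of Dilworth truncations and matroid analogues of exterior and symmetric powers},
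in Algebraic Methods in Graph Theory (Szeged, 1978), North-Holland, 1981, 519--561.

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{T1}
M.~Tyomkyn,
\emph{Linear matroid products: a synthetic approach},
arXiv:2609.16747.

\bibitem{T2}
M.~Tyomkyn,
\emph{Generic tensor products are not maximal},
arXiv:2610.37616.

\end{thebibliography}
\end{document}
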